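\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbf N}
\newcommand\Sha{\operatorname{Sha}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\li{\operatorname{li}}
\newcommand\ord{\operatorname{ord}}
\begin{document}

\title[Tate--Shafarevich groups of reductions and extremal primes]{Tate--Shafarevich groups of reductions\\and extremal primes of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the reductions $E_p$ of an elliptic curve $E/\mathbb Q$ without complex multiplication.
Our main theorem says that the Tate--Shafarevich group of $E_p$, over its own function field, has order greater than $y^2$ for only $O(x^{3/2}/y^3)$ primes $p\le x$. A weaker bound was known under the GRH.
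As a consequence, the exponent of the error term in the Cojocaru--Duke formula drops from $39/40$ to $3/4$ under the GRH, and any zero-free half-plane $\operatorname{Re}s>\theta$ with $\theta<5/6$ suffices for the asymptotics.
We also show, unconditionally, that $E$ has $O(x^{3/4})$ extremal primes up to~$x$.
\end{abstract}

\maketitle

%==================================================

\section{Motivational introduction}
\label{s1}

Let $E/\mathbb Q$ be an elliptic curve without complex multiplication (CM). Throughout, $p$ denotes a prime of good reduction, $E_p$ is the reduced curve, and $a_p$ is the trace of its Frobenius endomorphism~$\pi_p$.
The endomorphisms of $E_p$ over $\mathbb F_p$ form an imaginary quadratic order $\cO_p$ containing $\mathbb Z[\pi_p]$. Writing $-D_p$ for the discriminant of $\cO_p$ and $b_p=[\cO_p:\mathbb Z[\pi_p]]$, we have
\begin{equation}
\label{eq:bD}
4p-a_p^2=b_p^2D_p.
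\end{equation}
The index $b_p$ has a second meaning. If $\Sha_p$ is the Tate--Shafarevich group of $E_p$, viewed as a constant curve over the function field $\mathbb F_p(E_p)$, then $\#\Sha_p=b_p^2$ (see \cite{CD04}).

Let $J_n$ be the subfield of $\mathbb Q(E[n])$ fixed by the automorphisms which act on $E[n]$ as scalars. Cojocaru and Duke \cite{CD04} proved, under the Generalized Riemann Hypothesis (GRH), that
\begin{equation}
\label{eq:CD}
\#\{p\le x:\Sha_p=0\}=c_E\li x+R(x),
\quad\text{where}\; c_E=\sum_{n=1}^\infty\frac{\mu(n)}{[J_n:\mathbb Q]}
\end{equation}
and $R(x)\ll x^{53/54+\varepsilon}$. The hard part is to show that large values of $b_p$ are rare. Such values do occur, and the next example indicates where to look for them.

\begin{example}
\label{ex:37}
The curve $E\colon y^2+y=x^3-x$ has $j$-invariant $j=110592/37$, while the curves with CM by $\mathbb Z[\sqrt{-2}]$ have $j$-invariant $8000$. Since
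\[
j-8000=-\frac{2^6\cdot2897}{37},
\]
the only odd prime for which $\cO_p$ can equal $\mathbb Z[\sqrt{-2}]$ is $p=2897$. This prime splits in $\mathbb Q(\sqrt{-2})$, so that $E_p$ is ordinary and indeed $\cO_p=\mathbb Z[\sqrt{-2}]$. From $2897=3^2+2\cdot38^2$ we read off $\pi_p=\pm3\pm38\sqrt{-2}$. Thus $b_p=38$ and $\#\Sha_p=1444$, which is about half of~$p$.
\end{example}

The best previous estimate for the frequency of large $b_p$ is due to Shparlinski \cite{Sh10} (see also \cite{CF20}), who showed under the GRH that
\begin{equation}
\label{eq:Sh}
\#\{p\le x:b_p>y\}\ll x^{13/7+\varepsilon}y^{-13/7}.
\end{equation}
This is non-trivial for $y>x^{6/13+\varepsilon}$, and it leads to $R(x)\ll x^{39/40+\varepsilon}$. Our main result is a stronger estimate which needs no hypothesis. Here and below, implied constants may depend on~$E$.

\begin{theorem}
\label{thm:tail}
For all $x\ge2$ and $y\ge1$, we have
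\[
\#\{p\le x:\#\Sha_p>y^2\}\ll\frac{x^{3/2}}{y^3}.
\]
Moreover, all but $O(x/(\log x)^{3/2})$ primes $p\le x$ satisfy
\[
D_p>\frac{p^{2/3}}{\log p}\quad\text{and}\quad\#\Sha_p<4p^{1/3}\log p.
\]
\end{theorem}

This both sharpens \eqref{eq:CD} and weakens the hypothesis needed for it.

\begin{theorem}
\label{thm:asym}
Fix $\theta\in[1/2,1)$, and assume that the Dedekind zeta functions of the fields $J_n$ have no zeros with $\operatorname{Re}s>\theta$. Then
\[
R(x)\ll x^{(3+6\theta)/8}(\log x)^{3/4}.
\]
In particular, $R(x)\ll(x\log x)^{3/4}$ under the GRH, and $R(x)=o(\li x)$ as soon as $\theta<5/6$.
\end{theorem}

Shparlinski \cite{Sh10} asks for an unconditional proof that $R(x)=o(\li x)$. We fall short of this, because the zero-free half-plane recently announced for all number fields \cite{Li26} has $\theta$ only slightly below $7/8$. The range left open is described in Section~\ref{s3}.

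By \eqref{eq:bD}, the discriminant $D_p$ is also small when $a_p$ lies at an end of the Hasse interval. A prime with $|a_p|=\lfloor2\sqrt p\rfloor$ is called \emph{extremal}. The number of extremal $p\le x$ is conjectured to be of order $x^{1/4}/\log x$ \cite{JTTWZ16}, and it is $O(x^{1/2})$ if all symmetric power $L$-functions of $E$ satisfy the Riemann Hypothesis \cite{DGMPT20}. The best unconditional bound, $O(x(\log\log x)^2/(\log x)^2)$, was deduced by Gafni, Thorner and Wong \cite{GTW21} from the automorphy of the symmetric powers. We save a power of $x$, over any number field.

\begin{theorem}
\label{thm:ext}
Let $E$ be an elliptic curve without CM over a number field~$K$. The number of primes $\fp$ of good reduction with $\N\fp\le x$ and $|a_\fp|=\lfloor2\sqrt{\N\fp}\rfloor$ is $O(x^{3/4})$.
\end{theorem}

A CM curve over $\mathbb Q$ has $\asymp x^{3/4}/\log x$ extremal primes up to~$x$, by a theorem of James and Pollack \cite{JP17}. Hence $3/4$ is the smallest exponent which is valid for all elliptic curves over~$\mathbb Q$.

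\section{Counting reductions with a small discriminant}
\label{s2}

The phenomenon in Example~\ref{ex:37} is governed by the lifting theorem of Deuring.

\begin{theorem}[{\cite[Chapter 13, Theorem 14]{La87}}]
\label{thm:De}
Let $E_0$ be an elliptic curve over $\overline{\mathbb F}_p$, and let $\alpha_0\notin\mathbb Z$ be an endomorphism of~$E_0$. Then $(E_0,\alpha_0)$ is isomorphic to the reduction, at a place of good reduction above~$p$, of a pair $(E',\alpha')$ consisting of an elliptic curve over a number field and an endomorphism of it.
\end{theorem}

For Theorem~\ref{thm:asym} we also need the effective Chebotarev theorem. The case $\theta=1/2$ of the statement below is due to Lagarias and Odlyzko \cite{LO77}, in the form given in \cite[Th\'eor\`eme~4]{Se81}; the same proof applies to any $\theta$ (see \cite{Co02}).

\begin{theorem}
\label{thm:LO}
Let $\theta\in[1/2,1)$, and let $L/\mathbb Q$ be a Galois extension of degree $n_L$ and discriminant $d_L$ whose zeta function has no zeros with $\operatorname{Re}s>\theta$. Then the number of primes up to $x\ge2$ which split completely in $L$ is
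\[
\frac{\li x}{n_L}+O_\theta\bigg(x^\theta\bigg(\frac{\log|d_L|}{n_L}+\log x\bigg)\bigg).
\]
\end{theorem}

It is useful to recall first how \eqref{eq:Sh} is obtained. If $b_p>y$, then $m(4p-a_p^2)$ is a square for some positive integer $m\le4x/y^2$. In \cite{CD04,Sh10} this condition is detected by the square sieve, whose input is the Chebotarev theorem in the division fields of~$E$. The condition only remembers the field $\mathbb Q(\pi_p)$. We keep the order $\cO_p$ itself: when its discriminant is small, $p$ divides a non-zero number of small height.

The notation $\cO_\fp$ and $D_\fp$, together with relation \eqref{eq:bD}, extends without change to the degree one primes $\fp$ of good reduction of a curve over a number field.

\begin{prop}
\label{pr:main}
Let $E$ be an elliptic curve without CM over a number field~$K$. For all $z\ge1$ and $D>0$, the number of degree one primes $\fp$ of good reduction with $z<\N\fp\le2z$ and $D_\fp\le D$ is $O(D^{3/2})$.
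\end{prop}

\begin{remark}
The idea behind Proposition~\ref{pr:main} is not new. Multiplying the values of class polynomials over a range of discriminants is how Elkies and M.~R.~Murty obtained the bound $O(x^{3/4})$ for supersingular primes \cite{El91}. Schoof \cite{Sc91} used individual class polynomials to prove $D_p\gg(\log p)^2/(\log\log p)^4$ for every large~$p$, and Wang \cite{Wa26} has recently obtained a power saving for the primes at which $E_p$ has CM by an order of small conductor in a fixed field. Our contribution is to apply the argument to large values of $b_p$ and to extremal primes, where it replaces the conditional analytic estimates. In Theorem~\ref{thm:asym} we combine it with the Chebotarev theorem in the manner of Hooley \cite{Ho67}.
\end{remark}

\begin{proof}[Proof of Proposition~\textup{\ref{pr:main}}]
The primes in question satisfy $3\le D_\fp\le4\N\fp\le8z$, so we may assume that $3\le D\le8z$. For an imaginary quadratic discriminant $-d$, let $H_d(X)\in\mathbb Z[X]$ be its class polynomial. It is monic, and its roots are the numbers $j(\tau)$ with
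\[
\tau=\frac{-B+\sqrt{-d}}{2A},
\]
where $(A,B,C)$ runs over the reduced primitive positive forms with $4AC-B^2=d$. Put
\[
F(X)=\prod_{d\le D}H_d(X)\quad\text{and}\quad\xi=F(j_E)\in K,
\]
where $j_E$ is the $j$-invariant of~$E$. Since $E$ has no CM, the number $\xi$ is non-zero.

Let $\fp$ be one of the primes being counted, lying above~$p$, and write $\cO_\fp=\mathbb Z[\alpha_0]$. Lift $(E_\fp,\alpha_0)$ to $(E',\alpha')$ by Theorem~\ref{thm:De}. The endomorphism ring of $E'$ contains $\mathbb Z[\alpha']\simeq\cO_\fp$, so its discriminant $-d$ satisfies $d\le D_\fp\le D$. Reducing the equality $H_d(j_{E'})=0$, we find that the $j$-invariant of $E_\fp$ is a root of $F$ modulo~$p$. As $j_E$ is integral at~$\fp$, this means that $\ord_\fp\xi\ge1$. Summing over our primes, we get
\begin{equation}
\label{eq:prod}
\sum_\fp\log\N\fp\le[K:\mathbb Q]\,h(\xi)\le[K:\mathbb Q]\big(h(j_E)\deg F+\log\|F\|\big),
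\end{equation}
where $h$ is the absolute logarithmic Weil height and $\|F\|$ is the sum of the absolute values of the coefficients of~$F$.

It remains to bound $\deg F$ and $\|F\|$. A reduced form has $-A<B\le A\le C$, hence $d\ge3AC\ge3A^2$. For $d\le D$ we therefore have $A\le\sqrt{D/3}$, and each $A$ is the first coefficient of at most
\[
2A\cdot\frac{D}{3A}=\frac{2D}3
\]
of our forms. This gives $\deg F\ll D^{3/2}$. Next, $\sqrt3/2\le\operatorname{Im}\tau\le\sqrt D/(2A)$, and the Fourier expansion of the $j$-function yields $\log(1+|j(\tau)|)\ll\operatorname{Im}\tau$ in this region. Thus,
\[
\log\|F\|\le\sum_\tau\log(1+|j(\tau)|)\ll\sum_{A\le\sqrt D}D\cdot\frac{\sqrt D}{A}\ll D^{3/2}\log D.
\]
The right-hand side of \eqref{eq:prod} is then $O(D^{3/2}\log(8z))$, while each term on the left-hand side is at least $\log\max\{2,z\}\gg\log(8z)$. The proposition follows.
\end{proof}

In the next two proofs we cover the primes up to $x$ by the intervals $(z,2z]$, where $z$ runs over the numbers $x/2,x/4,\dots$ which are at least~$1$.

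\begin{proof}[Proof of Theorem~\textup{\ref{thm:tail}}]
If $z<p\le2z$ and $b_p>y$, then \eqref{eq:bD} gives $D_p<8z/y^2$. By Proposition~\ref{pr:main} there are $O(z^{3/2}/y^3)$ such primes, and summation over $z$ proves the first claim.

Similarly, the number of $p\in(z,2z]$ with $D_p\le p^{2/3}/\log p$ is $O(z/(\log2z)^{3/2})$, and these bounds add up to $O(x/(\log x)^{3/2})$. Every other prime satisfies
\[
\#\Sha_p=b_p^2\le\frac{4p}{D_p}<4p^{1/3}\log p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ext}}]
At most $[K:\mathbb Q]\sqrt x$ primes of norm up to $x$ have degree greater than one, and we discard them. If $\fp$ is extremal and $\N\fp=p\in(z,2z]$ is prime, then $0<2\sqrt p-|a_\fp|<1$, so that
\[
D_\fp\le4p-a_\fp^2=\big(2\sqrt p-|a_\fp|\big)\big(2\sqrt p+|a_\fp|\big)<4\sqrt{2z}.
\]
Proposition~\ref{pr:main} bounds the number of these primes by $O(z^{3/4})$. It remains to sum over~$z$.
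\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:asym}}]
Let $N$ be the conductor of $E$, and set
\[
S_n(x)=\#\{p\le x:n\mid b_p\}.
\]
We begin with the splitting criterion of Duke and T\'oth \cite{DT02}. The divisibility $n\mid b_p$ says that $\pi_p-c\in n\cO_p$ for some $c\in\mathbb Z$. For $p\nmid nN$, multiplication by $n$ on $E_p$ is separable, so this happens exactly when $\pi_p-c$ kills $E_p[n]$. In other words, such a prime satisfies $n\mid b_p$ if and only if it splits completely in~$J_n$.

By Serre's open image theorem \cite{Se72}, the group $\Gal(J_n/\mathbb Q)$ has index $O(1)$ in $\operatorname{PGL}_2(\mathbb Z/n\mathbb Z)$, whence $[J_n:\mathbb Q]\asymp n^3$. Since $J_n$ is Galois and unramified outside $nN$, Hensel's bound \cite[Proposition~6]{Se81} gives
\[
\frac{\log|d_{J_n}|}{[J_n:\mathbb Q]}\le\log(nN)+\log[J_n:\mathbb Q]\ll\log(2n).
\]
There are only $O(\log(2n))$ primes dividing $nN$, so Theorem~\ref{thm:LO} implies that
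\begin{equation}
\label{eq:cheb}
S_n(x)=\frac{\li x}{[J_n:\mathbb Q]}+O(x^\theta\log x)\quad\text{for}\; n\le x.
\end{equation}

Now let $x$ be large and $1\le y\le\sqrt x$. We have
\[
\#\{p\le x:\Sha_p=0\}=\sum_{p\le x}\sum_{n\mid b_p}\mu(n)=\sum_{n\ge1}\mu(n)S_n(x),
\]
and we split the last sum into two ranges.

\noindent
\textbf{Case 1}: $n\le y$.
By \eqref{eq:cheb}, these terms contribute
\[
\li x\sum_{n\le y}\frac{\mu(n)}{[J_n:\mathbb Q]}+O(yx^\theta\log x)
=c_E\li x+O\bigg(\frac{x}{y^2}+yx^\theta\log x\bigg).
\]

\noindent
\textbf{Case 2}: $n>y$.
A positive integer $b$ has at most $b/y$ divisors greater than~$y$, as one sees from the complementary divisors. We group the primes according to the integer $k\ge0$ for which $2^ky<b_p\le2^{k+1}y$, and apply Theorem~\ref{thm:tail} to each group:
\[
\sum_{n>y}S_n(x)\le\sum_{\substack{p\le x\\ b_p>y}}\frac{b_p}{y}
\ll\sum_{k\ge0}2^{k+1}\frac{x^{3/2}}{(2^ky)^3}\ll\frac{x^{3/2}}{y^3}.
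\]

Since $x/y^2\le x^{3/2}/y^3$, the two cases together give
\[
R(x)\ll yx^\theta\log x+\frac{x^{3/2}}{y^3}.
\]
The choice $y=(x^{3/2-\theta}/\log x)^{1/4}$ is admissible for large~$x$, and it makes both terms equal to $x^{(3+6\theta)/8}(\log x)^{3/4}$.
\end{proof}

\section{Concluding remarks}
\label{s3}

How far is Theorem~\ref{thm:asym} from answering Shparlinski's question? The main theorem of Liu's preprint \cite{Li26}, which builds on \cite{Op26}, asserts in particular that no Dedekind zeta function vanishes for $\operatorname{Re}s>7/8$. Nothing above depends on it. Granting it, however, we can say precisely which primes remain out of reach.

\begin{prop}
\label{pr:window}
Assume the hypothesis of Theorem~\textup{\ref{thm:asym}} with $\theta=7/8$, and let $\psi=\psi(x)$ tend to infinity. For all but $o(\li x)$ primes $p\le x$, either $b_p\le\psi$, or $b_p=m\ell$ with $m\le\psi$ and $\ell$ a prime in the range
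\begin{equation}
\label{eq:window}
\frac{x^{1/8}}{(\log x)^3}<\ell\le x^{1/6}\log x.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\psi\le\log x$. Put $Y=x^{1/8}/(\log x)^3$. From \eqref{eq:cheb} we get
\[
\sum_{\psi<n\le Y}S_n(x)\ll\frac{\li x}{\psi^2}+\frac{x}{(\log x)^2}=o(\li x),
\]
and Theorem~\ref{thm:tail} shows that $b_p>x^{1/6}\log x$ for only $O(x/(\log x)^3)$ primes $p\le x$. For all other primes, $b_p$ has no divisor in $(\psi,Y]$ and is less than $Y^2$. Let $m$ be the product, with multiplicities, of its prime factors not exceeding~$\psi$. Then $m\le\psi$, since otherwise $m$ would have a divisor in $(\psi,\psi^2]\subset(\psi,Y]$. All prime factors of $b_p/m$ exceed $Y$, so $b_p/m$ is either $1$ or a prime in the range~\eqref{eq:window}.
\end{proof}

Thus the asymptotic formula would follow if the primes $p\le x$ with $b_p$ divisible by some $\ell$ as in \eqref{eq:window} were shown to number $o(\li x)$. It would be enough to replace the exponent $3/2$ in Proposition~\ref{pr:main} by any exponent below $4/3$. We do not know how to do this.

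The proof of Theorem~\ref{thm:asym} also gives moments of $\#\Sha_p$. For fixed $0<s<1$, write $b^s=\sum_{n\mid b}g_s(n)$, where $0\le g_s(n)\le n^s$. Replacing $\mu$ by $g_s$ multiplies the error terms in both cases by $O(y^s)$. With $y=x^{1/4}$ we obtain, under the GRH,
\[
\sum_{p\le x}(\#\Sha_p)^{s/2}=\li x\sum_{n=1}^\infty\frac{g_s(n)}{[J_n:\mathbb Q]}+O\big(x^{(3+s)/4}\log x\big).
\]
The series converges for all $s<2$, and it is natural to expect the main term to be correct in this whole range. Our estimates stop just before $s=1$, that is, before the average of~$b_p$ itself.

%==================================================

\end{document}
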